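# Diffusion threshold for sublattice ordering in competitive contact processes: rigorous results on bipartite lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusive contact process with creation at first and second neighbors and annihilation at rate $1+\mu n^2$, where $n$ is the number of occupied first neighbors. Mean-field theory and simulations by de Oliveira and Fiore indicate that its sublattice order disappears above a diffusion rate $D_c$. We prove that $D_c\le q(2q-1)\mu$ on hypercubic and Bethe lattices of coordination number $q$, uniformly in both creation rates. Above this bound, every periodic stationary state is a mixture of the empty state and a single fully symmetric state, even at the absorbing transition. In particular, the quasi-stationary order parameter of the square lattice vanishes in the infinite-size limit whenever $D>28\mu$. On every Bethe lattice with $q\ge4$ we also prove that, for large $\mu$, the asymmetric phase exists and survives diffusion rates proportional to $\mu$. For large $q$ this lower bound on $D_c$ approaches the mean-field estimate $\mu q^2/8$.

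## 1. Introduction

Lattice models with an absorbing state are among the simplest systems that undergo phase transitions far from equilibrium [1]. Their prototype, the contact process (CP), has at most one homogeneous active stationary state [2, 3]. When particles also inhibit one another, the active regime can split into several phases.

De Oliveira and Dickman [4] introduced such a model on bipartite lattices. Besides the absorbing and active symmetric (AS) phases, they found an active asymmetric (AA) phase, with unequal sublattice densities. Other interaction rules were examined by Pianegonda and Fiore [5], and quenched disorder by Gonzaga, Fiore and de Oliveira [6]. Diffusion was added by de Oliveira and Fiore [7], who concluded that the AA phase survives slow diffusion but not fast diffusion. For one choice of the inhibition and first-neighbor creation rates, they located the threshold by mean-field theory (MFT) and by simulations on square lattices of side up to 320.

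To our knowledge, neither half of this conclusion has been proved, and the usual tools do not apply. Harris' uniqueness theorem [2] needs an additive dual process, which the quadratic inhibition destroys. Rapid-stirring limits [8] describe $D\to\infty$ at fixed reaction rates, and do not show that an order parameter is exactly zero at finite $D$. Symmetry breaking is known for the noisy majority vote process on trees [9], but that process is attractive, whereas the present one is not attractive at slow diffusion.

Here we prove the suppression of order, with an explicit threshold that is independent of the creation rates. Above the threshold we determine all periodic stationary states, so that order of any other period is excluded too. On Bethe lattices we also prove the persistence of order at slow diffusion.

Section 2 defines the model and recalls its MFT. Section 3 develops the methods and then states and proves the results. Section 4 gives conclusions and lists what remains open.

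## 2. Model and Mean-Field Theory

Let $V$ be either $\mathbb Z^d$ with $d\ge2$ (so $q=2d$), or the Bethe lattice of coordination number $q\ge3$. The second neighbors of $x$ are the sites $x\pm e_i\pm e_j$ with $i\ne j$ on $\mathbb Z^d$, and the sites at distance two on the Bethe lattice. Their number is $q_2$. We write $A,B$ for the two sublattices, $\mathcal G$ for the symmetry group of the lattice, and $\mathcal G_+$ for the subgroup preserving $A$.

A configuration is the set $\eta\subseteq V$ of occupied sites, and $n_x$ is the number of occupied first neighbors of $x$. Put $\lambda(x,y)=\lambda_1/q$ for first neighbors, $\lambda_2/q_2$ for second neighbors, and $0$ otherwise. With $\gamma=D/q$, the model of [7] has generator

$$
\begin{aligned}
\mathcal Lf(\eta)={}&\sum_{x\in\eta}\sum_y\lambda(x,y)\,[f(\eta\cup y)-f(\eta)]+\sum_{x\in\eta}(1+\mu n_x^2)\,[f(\eta\setminus x)-f(\eta)]\\
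&+\gamma\sum_{\text{edges }\{x,y\}}[f(\eta^{xy})-f(\eta)],
\end{aligned}\tag{1}
$$

where $\eta^{xy}$ has the contents of $x$ and $y$ exchanged. We assume $\mu>0$ and $\lambda_1+\lambda_2>0$, and denote the semigroup by $P_t$.

A *state* is a probability law on configurations. It is *periodic* if it is invariant under a subgroup of $\mathcal G$ with finitely many orbits on $V$. We define $D_c=D_c(\mu,\lambda_1)$ as the supremum of those $D$ for which, for some $\lambda_2$, there is a periodic stationary state that is not $\mathcal G$-invariant.

Let $\rho=\rho_A+\rho_B$ and $\phi=\rho_A-\rho_B$, where $\rho_A,\rho_B$ are the sublattice densities, and put

$$
\kappa=\mu q^2/4,\qquad \Gamma=1+\lambda_1+2D .
$$

Subtracting the two one-site MFT equations of [7] gives

$$
\dot\phi=\left[\lambda_2(1-\rho)+\kappa(\rho^2-\phi^2)-\Gamma\right]\phi .\tag{2}
$$

(The sign of the $\kappa$ term is misprinted in Eq. (4) of [7].) At $\lambda_2=2\kappa$ the bracket equals $\kappa[1+(1-\rho)^2-\phi^2]-\Gamma$. Thus MFT predicts order whenever $\Gamma<\kappa$, that is,

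$$
D<\frac{\mu q^2}{8}-\frac{1+\lambda_1}{2}.\tag{3}
$$

For $q=4$, $\mu=2$ and $\lambda_1=0.1$, the right side is $3.45$, close to the full MFT threshold $3.47(1)$ found in [7]. No approximation is made in the rest of the paper.

## 3. Rigorous Analysis

### 3.1. Methods

We use the following standard facts about particle systems with bounded, finite-range rates ([3], Chapter I; [10]).

- The process is Feller and can be built from independent Poisson clocks that trigger local updates.
- For local $f$, the single-site oscillations of $P_tf$ are summable, locally uniformly in $t$. Generators therefore act on $P_tf$ by their defining formulas.
- A state $\nu$ is stationary if and only if $\nu(\mathcal Lf)=0$ for all local $f$. Limit points of long-time averages are stationary.
- From a deterministic start, covariances at a fixed time decay faster than any exponential of the distance.

#### A coupling

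Lemmas 1–3 assume

$$
\gamma>(2q-1)\mu,\qquad\text{that is,}\qquad D>q(2q-1)\mu .\tag{4}
$$

The idea is to pair the extra annihilation in a crowded configuration with a hop in a less crowded one. General criteria for attractiveness in systems with births, deaths and jumps are given in [11]. We need a coupling that also controls unions and intersections.

Each site is vacant ($0$) or has one of four colors, partially ordered by

$$
0\prec\text{red}\prec\text{gray},\qquad 0\prec\text{blue}\prec\text{gray},\qquad \text{gray}\prec\text{black}.
$$

Red and blue are incomparable, and their join is gray. For $c$ red, blue or gray, let $c^+$ be the color immediately above $c$. Let $N_c(x)$ be the number of first neighbors of $x$ with color $\succeq c$. The *color process* $\zeta_t$ has the following moves.

1. At rate $\lambda(x,y)$, $\zeta(y)$ is replaced by the join $\zeta(x)\vee\zeta(y)$.
2. A site $x$ of color $c\neq0$ becomes vacant at rate $1+\mu N_c(x)^2$.
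3. If first neighbors $x,y$ have colors $c'\succ c\succ0$, the pair $(c',c)$ becomes $(0,c')$ at rate
$$w=\mu\,[N_c(x)+N_{c^+}(x)],$$
and is exchanged at rate $\gamma-w$. We call the first of these moves a *capture*.
4. The contents of every other edge are exchanged at rate $\gamma$.

In move 3 we have $N_{c^+}(x)<N_c(x)\le q$, so $w\le(2q-1)\mu<\gamma$. Define

$$
X=\{\zeta\succeq\text{red}\},\quad Y=\{\zeta\succeq\text{blue}\},\quad Z=\{\zeta=\text{black}\},\quad I=X\cap Y,\quad U=X\cup Y .
$$

Note that $Z\subseteq I$.

**Lemma 1.** *Each of $X_t,Y_t,Z_t$ is a copy of the process (1), and the pair $(X_t,Y_t)$ is Markov. The relations $Y\subseteq X$ and $X\subseteq Y$ are each preserved in time. The set $U_t$ has the creation and exchange rates of (1), and annihilation rates no larger than those of (1).*

*Proof.* Let $S=\{\zeta\succeq c_0\}$ for a color $c_0\ne0$. If $c_0$ is not gray, a join is $\succeq c_0$ exactly when one of its two arguments is. Move 1 then acts on $S$ as in (1).

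A capture of a color $c\not\succeq c_0$ has the same effect on $S$ as an exchange. Hence every edge with exactly one end in $S$ is exchanged at total rate $\gamma$.

A capture of a color $c\succeq c_0$ removes $x$ from $S$ and changes nothing else in $S$. The site $x$ has $N_c-N_{c^+}$ neighbors of color exactly $c$, and the colors $\succeq c_0$ form a chain. A site of color $c'\succeq c_0$ is therefore removed from $S$ at total rate

$$
1+\mu N_{c'}^2+\mu\sum_{c_0\preceq c\prec c'}\left(N_c^2-N_{c^+}^2\right)=1+\mu N_{c_0}^2 .\tag{5}
$$

This proves the claim for $X$, $Y$ and $Z$.

Equation (5) also holds for $c_0=\text{gray}$. The other rates that affect $(X,Y)$ do not distinguish gray from black, so the pair is Markov. No move creates blue when blue is absent, and likewise for red, so the inclusions are preserved.

Creation and exchange act on $U$ as in (1). Let $n=N_{\rm red}+N_{\rm blue}-N_{\rm gray}$ be the number of neighbors of a site in $U$. A red site is removed from $U$ at rate $1+\mu N_{\rm red}^2\le1+\mu n^2$, and similarly for blue. A gray or black site is removed at rate

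$$
1+\mu\left(N_{\rm red}^2+N_{\rm blue}^2-N_{\rm gray}^2\right)=1+\mu n^2-2\mu\,(N_{\rm red}-N_{\rm gray})(N_{\rm blue}-N_{\rm gray}),
$$

which is again at most $1+\mu n^2$. ∎

By Lemma 1 the process is attractive: $P_t$ preserves increasing functions. As usual [3], the law started from the full lattice decreases to a $\mathcal G$-invariant stationary state $\bar\nu$ that stochastically dominates every stationary state. Let $\bar\rho$ be its density per site. A stationary state with density at least $\bar\rho$ at every site must equal $\bar\nu$.

Fix a site $o$, and put

$$
F_t(\eta)=\Pr(o\in\eta_t\mid\eta_0=\eta).
$$

This function is continuous and increasing, and $F_t(V)\downarrow\bar\rho$. We next show that it is submodular, a property that Harris [12] established for survival probabilities of certain spin systems.

**Lemma 2.** *For any initial law of the color process,*

$$
\mathbb E F_t(U_0)\le\Pr(o\in U_t).\tag{6}
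$$

*Moreover, $F_t(\eta\cup\xi)+F_t(\eta\cap\xi)\le F_t(\eta)+F_t(\xi)$ for all $\eta,\xi$.*

*Proof.* Let $\Delta_x\ge0$ be the amount by which the annihilation rate of $x\in U$ falls short of that in (1). By Lemma 1,

$$
\frac{d}{ds}\mathbb EF_{t-s}(U_s)=\mathbb E\sum_{x\in U_s}\Delta_x\,[F_{t-s}(U_s)-F_{t-s}(U_s\setminus x)]\ge0 .
$$

Integration gives (6). Now start with $X_0=\eta$, $Y_0=\xi$ and $Z_0=\eta\cap\xi$. Since $Z_t\subseteq I_t$,

$$
F_t(\eta\cup\xi)+F_t(\eta\cap\xi)\le\Pr(o\in U_t)+\Pr(o\in I_t)=\Pr(o\in X_t)+\Pr(o\in Y_t).\qquad∎
$$

#### Local modification and saturation

An *elementary move* is an exchange across an edge, or move 1 for a pair with $\lambda(x,y)>0$. Since the lattice is connected, every permutation of finitely many sites is a composition of elementary moves.

**Lemma 3.** *Let $M$ be a finite composition of elementary moves. For any initial law, the law of $M\zeta_1$ is absolutely continuous with respect to that of $\zeta_1$.*

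*Proof.* It suffices to treat one move. By (4), the process can be built so that $M$ has its own clock of constant positive rate. For an exchange, this rate is $\gamma-(2q-1)\mu$.

Add one ring to that clock at an independent uniform time in $(0,1)$, and call the resulting final configuration $\zeta_1'$. The law of the modified clock is absolutely continuous with respect to the original one. So if $\Pr(\zeta_1\in\mathcal N)=0$, then $\Pr(\zeta_1'\in\mathcal N)=0$.

Only finitely many updates in $[0,1]$ read or change the two sites of $M$. Given the initial configuration and the original clocks, the added ring follows all of them with positive probability, and then $\zeta_1'=M\zeta_1$. Hence $\Pr(M\zeta_1\in\mathcal N)=0$. ∎

The next lemma takes the place of duality. It says that if adding a few particles has no effect, then neither does filling the lattice.

**Lemma 4.** *Let $\eta\subseteq\xi$ be random configurations with a periodic joint law, such that $\Pr(x\in\xi\mid\eta)>0$ almost surely for every $x$. Let $G_n$ be continuous, increasing, submodular functions with values in $[0,1]$. If $\mathbb E[G_n(\xi)-G_n(\eta)]\to0$, then $G_n(V)-\mathbb EG_n(\eta)\to0$.*

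*Proof.* We first prove a sampling inequality of a kind familiar in submodular optimization [13]. Let $G$ be one of the $G_n$, and let $S\subseteq W$ be fixed sets. Let $T\supseteq S$ be a random set with $\Pr(x\in T)\ge p$ for all $x\in W$. Then

$$
\mathbb EG(T)-G(S)\ge p\,[G(W)-G(S)].\tag{7}
$$

To see this, enumerate $W\setminus S$ as $x_1,x_2,\dots$ and put $S_k=S\cup\{x_1,\dots,x_k\}$. Submodularity gives

$$
G(T\cap S_k)-G(T\cap S_{k-1})\ge\mathbf 1_{\{x_k\in T\}}\,[G(S_k)-G(S_{k-1})].
$$

Take expectations and sum over $k$. Continuity and monotonicity then yield (7).

Now let $W_\epsilon=\{x:\Pr(x\in\xi\mid\eta)\ge\epsilon\}$ for $0<\epsilon<1$. This set contains $\eta$ and is determined by it. Since there are finitely many orbits, $p_\epsilon=\min_x\Pr(x\in W_\epsilon)$ tends to $1$ as $\epsilon\to0$.

Apply (7) first conditionally on $\eta$, with $(S,W,T)=(\eta,W_\epsilon,\xi)$, and then with $(S,W,T)=(\emptyset,V,W_\epsilon)$. This gives

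$$
\mathbb E[G(\xi)-G(\eta)]\ge\epsilon\,\mathbb E[G(W_\epsilon)-G(\eta)],\qquad \mathbb EG(W_\epsilon)\ge G(V)-(1-p_\epsilon).
$$

Therefore

$$
0\le G_n(V)-\mathbb EG_n(\eta)\le1-p_\epsilon+\epsilon^{-1}\,\mathbb E[G_n(\xi)-G_n(\eta)].
$$

Let $n\to\infty$ and then $\epsilon\to0$. ∎

#### Correlation bounds on the Bethe lattice

We now drop assumption (4), and start the process on the Bethe lattice from $\eta_0=A$. At a given time $t$, set $\sigma_x=+1$ if $\eta_t$ agrees with $\eta_0$ at $x$, and $\sigma_x=-1$ otherwise.

Fix neighbors $a\in A$ and $b\in B$. For a $\mathcal G_+$-invariant random field $u$ and random set $W$, write

$$
\langle u\rangle=\tfrac12\mathbb E[u_a+u_b],\qquad v(W)=\Pr(a\in W)+\Pr(b\in W),\qquad l(W)=q\Pr(a,b\in W).
$$

Thus $\langle\sigma\rangle=\phi$, while $v$ and $l$ are the densities of sites and edges in $W$. Let $Q$ be the operator that averages over first neighbors. Its norm on $\ell^2(V)$ is [14]

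$$
r=2\sqrt{q-1}/q .
$$

The following bounds hold uniformly in time. They are two-sublattice versions of known properties of factors of i.i.d. processes; see [15, 16] for (i) and [17] for (ii).

**Lemma 5.** *(i) For each $\epsilon>0$ there is $v_0=v_0(q,\epsilon)\in(0,1]$ with the following property. If $W$ is obtained from $\eta_t$ by a local rule commuting with $\mathcal G_+$, and $v(W)\le v_0$, then $l(W)\le(1+\epsilon)\,v(W)$.*

*(ii) The centered field $\tilde\sigma=\sigma-\mathbb E\sigma$ satisfies $\langle(Q\tilde\sigma)^2\rangle\le r^2$.*

*Proof.* (i) We use Theorem 1 of [15]. It concerns a finite-valued field on the universal cover of a finite connected graph, obtained from i.i.d. site labels by a measurable map commuting with the covering transformations. It states that the Shannon entropies of the edge and site marginals satisfy

$$
\sum_eH_e\ge\sum_x(\deg x-1)H_x,
$$

where the sums run over the finite graph.

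Take this graph to be the complete bipartite graph $K_{q,q}$. Its covering transformations lie in $\mathcal G_+$ and act freely on sites, so the Poisson clocks can be encoded equivariantly as i.i.d. site labels. For the field $\mathbf 1_W$ we obtain $qH_{ab}\ge(q-1)(H_a+H_b)$. With $v=v(W)$, the mutual information $J=H_a+H_b-H_{ab}$ therefore obeys

$$
qJ\le H_a+H_b\le v\ln(2e/v).
$$

Let $p_{ij}$ be the joint law of the two indicators, with marginals $\alpha_i$ and $\beta_j$. Then

$$
J=\sum_{i,j}\left[p_{ij}\ln\frac{p_{ij}}{\alpha_i\beta_j}-p_{ij}+\alpha_i\beta_j\right]\ge p_{11}\ln\frac{p_{11}}{e\,\alpha_1\beta_1},
$$

because each summand is nonnegative. Also $\alpha_1\beta_1\le v^2/4$. If $qp_{11}>(1+\epsilon)v$ and $qv<1$, it follows that

$$
(1+\epsilon)\ln\frac1{qv}\le\ln\frac{2e}{v}.
$$

This is false for all sufficiently small $v$.

(ii) For jointly invariant fields, $\langle u\,Qu'\rangle=\frac12\mathbb E[u_au'_b+u_bu'_a]$ is symmetric in $u$ and $u'$. By the Cauchy–Schwarz inequality, $s_n=\langle(Q^n\tilde\sigma)^2\rangle$ thus satisfies $s_n^2\le s_{n-1}s_{n+1}$. If $s_1>0$, this gives $s_n\ge s_0(s_1/s_0)^n$.

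The covariance matrix $C$ of $\sigma$ has uniformly summable rows, so it is bounded on $\ell^2(V)$. Hence $s_n\le\|C\|\,r^{2n}$. Letting $n\to\infty$ gives $s_1\le r^2s_0\le r^2$. ∎

### 3.2. Results and Discussion

#### Fast diffusion

**Theorem 1.** *Let $D>q(2q-1)\mu$, on a hypercubic or Bethe lattice.*

*(a) For all $\lambda_1,\lambda_2$, every periodic stationary state has the form $\alpha\bar\nu+(1-\alpha)\delta_\emptyset$ with $\alpha\in[0,1]$. In particular,*

$$
D_c\le q(2q-1)\mu .
$$

*(b) For each $\lambda_1$ there is $\lambda_{2c}\in[0,\infty)$ such that $\bar\rho=0$ for $\lambda_2<\lambda_{2c}$ and $\bar\rho>0$ for $\lambda_2>\lambda_{2c}$. The state $\bar\nu$ is stochastically increasing in $\lambda_2$, and is weakly continuous at every $\lambda_2\ne\lambda_{2c}$.*

*Proof of (a).* Fix a subgroup $\mathcal H\subseteq\mathcal G$ with finitely many orbits. The $\mathcal H$-invariant stationary states form a compact convex set. By the Krein–Milman theorem, it suffices to show that an extreme point $\nu\ne\delta_\emptyset$ equals $\bar\nu$. For this it is enough to prove, for an arbitrary site $o$, that

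$$
\nu(o\in\eta)\ge\bar\rho.\tag{8}
$$

Start the pair $(X_t,Y_t)$ from $\nu\otimes\nu$, and let $\pi$ be a limit point of its time averages. Then $\pi$ is stationary and $\mathcal H$-invariant, and both its marginals are $\nu$.

As in Liggett's coupling argument for the exclusion process [18], we split $\pi$ according to whether $X$ and $Y$ are ordered. The events $\{X\subseteq Y\}$ and $\{Y\subseteq X\}$ cannot be left, so under a stationary law they are almost surely not entered either. Consider the four events

$$
X=Y,\qquad X\subsetneq Y,\qquad Y\subsetneq X,\qquad X,Y\text{ incomparable}.
$$

Conditioning $\pi$ on any of them that has positive mass gives a stationary $\mathcal H$-invariant law. By extremality, both marginals of that law are again $\nu$. Strict inclusion is impossible with equal marginals, so two cases remain.

*Case 1: $\pi(X=Y)=1$.* For the pair started from $\nu\otimes\nu$, inequality (6) gives

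$$
0\le\mathbb E[F_t(X_0\cup Y_0)-F_t(X_0)]\le\Pr(o\in Y_t\setminus X_t).
$$

The time averages of the right side tend to zero along the sequence defining $\pi$. So the middle expression tends to zero along some sequence $t_n$.

Some site has positive density under $\nu$. By stationarity and Lemma 3, applied to transpositions, every site does. Independence then gives

$$
\Pr(x\in X_0\cup Y_0\mid X_0)\ge\nu(x\in\eta)>0 .
$$

Lemma 4 yields $F_{t_n}(V)-\mathbb EF_{t_n}(X_0)\to0$. Since $F_t(V)\ge\bar\rho$ and $\mathbb EF_t(X_0)=\nu(o\in\eta)$, we obtain (8).

*Case 2: incomparable pairs have positive mass.* Draw $(X_0,Y_0)$ from $\pi$ conditioned on incomparability, and start the color process with $Z_0=I_0$. Put $f_n=\mathbb EF_n(I_0)$.

The set $I_1$ has the same law as $I_0$, whereas $Z$ evolves by (1). Hence

$$
0\le\mathbb E[F_n(I_1)-F_n(Z_1)]=f_n-f_{n+1}.
$$

The sequence $f_n$ is thus bounded and nonincreasing, so these differences tend to zero.

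We next check the positivity hypothesis of Lemma 4 for $Z_1\subseteq I_1$. By stationarity, $\zeta_1$ almost surely has a red site $y$ and a blue site $z$. Suppose that $x\notin Z_1$. Permute finitely many sites so that the contents of $y$ and $z$ lie on a pair with positive creation rate. Apply move 1 from the red site to the blue one, and undo the permutation. The only change is that $z$ is now gray. Finally, transpose $z$ and $x$. The result has $x\in I$ and the same black set as before.

Let $\mathcal E$ be a measurable set of configurations not containing $x$, with $\Pr(Z_1\in\mathcal E)>0$. There are only countably many finite compositions of elementary moves. So for one of them, $M$, the configuration $M\zeta_1$ has $Z\in\mathcal E$ and $x\in I$ with positive probability. By Lemma 3,

$$
\Pr(Z_1\in\mathcal E,\ x\in I_1)>0 .
$$

Since also $Z_1\subseteq I_1$, it follows that $\Pr(x\in I_1\mid Z_1)>0$ almost surely.

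Lemma 4 now gives $F_n(V)-f_{n+1}\to0$. Since $f_{n+1}\le\mathbb EF_{n+1}(X_0)=\nu(o\in\eta)$, we again obtain (8). ∎

*Proof of (b).* Raising $\lambda_2$ raises $\mathcal Lf$ for increasing $f$. The interpolation used for (6) then shows that $P_tf$, and hence $\bar\nu$, increases with $\lambda_2$.

In the same way, the process dominates an ordinary CP on the second-neighbor graph, with creation rate $\lambda_2/q_2$ per neighbor and annihilation rate $1+\mu q^2+D$. That CP has an active stationary state for large $\lambda_2$ [3]. Hence $\lambda_{2c}$ exists and is finite.

By monotonicity, $\bar\nu$ has one-sided limits in $\lambda_2$. They are $\mathcal G$-invariant and stationary at the limiting parameter. The right limit dominates $\bar\nu$, so it equals $\bar\nu$.

For $\lambda_2>\lambda_{2c}$, the state $\bar\nu$ has no atom at $\emptyset$, since removing the atom would give a denser stationary state. The left limit dominates such a state, so it has no atom at $\emptyset$ either. By (a), it equals $\bar\nu$. ∎

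Thus the reentrant phase diagram is replaced by a single boundary between the absorbing and AS phases. There is no modulated periodic phase, and no jump of the density inside the active phase.

We now turn to the finite-size order parameter. On the torus $(\mathbb Z/L\mathbb Z)^d$ with $L$ even, let $\phi_L$ be the difference between the occupied fractions of the two sublattices. For $D>0$ the chain is irreducible on nonempty configurations. Its quasi-stationary (QS) distribution is therefore unique, and so translation invariant.

**Corollary.** *Let $D>q(2q-1)\mu$, which is $D>28\mu$ on the square lattice. For all $\lambda_1,\lambda_2$,*

$$
\lim_{L\to\infty}\mathbb E_{\rm QS}|\phi_L|=0,\qquad \lim_{L,T\to\infty}\ \max_{\eta_0}\ \frac1T\int_0^T\mathbb E\,|\phi_L(\eta_t)|\,dt=0 .
$$

*Proof.* Let $\nu_L$ be either the QS distribution, or a time-averaged law that is further averaged over translations. The latter averaging does not change the mean of $|\phi_L|$. Take any subsequence along which $\nu_L$ converges locally to a translation-invariant state $\nu$ on $\mathbb Z^d$.

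We claim that $\nu$ is stationary. For time averages this follows from $|\nu_L(\mathcal Lf)|\le2\|f\|_\infty/T$. In the QS case,

$$
\nu_L(\mathcal Lf)=-\theta_L\,[\nu_L(f)-f(\emptyset)],
$$

where the absorption rate $\theta_L=\nu_L(|\eta|=1)$ is at most $1$. Along a further subsequence $\theta_L\to\theta$. Since local functions form a core,

$$
\nu P_t=e^{-\theta t}\nu+(1-e^{-\theta t})\,\delta_\emptyset .
$$

Under $\nu$ the configuration is almost surely empty or infinite. An infinite configuration cannot die out in finite time, because infinitely many of its sites are touched by no clock. So the mass of $\emptyset$ is constant in time. Hence $\theta=0$ or $\nu=\delta_\emptyset$, and the claim follows.

Let $\psi_K$ be the sublattice density difference within a cube of even side $K$. On the torus, $\phi_L$ is the average of this difference over all positions of the cube. Thus $\nu_L|\phi_L|\le\nu_L|\psi_K|$, and Theorem 1(a) gives

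$$
\limsup\nu_L|\phi_L|\le\nu|\psi_K|\le\bar\nu|\psi_K| .
$$

By attractiveness and the decay of covariances at fixed time,

$$
\limsup_{|x-y|\to\infty}\bar\nu(x,y\in\eta)\le F_t(V)^2\qquad\text{for every }t .
$$

The right side tends to $\bar\rho^2$. So under $\bar\nu$ the occupied fraction of each sublattice in the cube converges to $\bar\rho$ in mean square. Therefore $\bar\nu|\psi_K|\to0$ as $K\to\infty$. ∎

The constant in (4) is the exact threshold for attractiveness. To see this, compare the full lattice with the configuration in which only one neighbor of $x$ is vacant. The site $x$ is emptied at rates $1+\mu q^2$ and $1+\mu(q-1)^2+\gamma$, respectively. Attractiveness therefore requires $\gamma\ge(2q-1)\mu$.

We do not claim that the constant is optimal for $D_c$. At $\mu=2$ on the square lattice it gives $D_c\le56$ for every $\lambda_1$, whereas the simulations of [7] give $0.382$ at $\lambda_1=0.1$. The next result shows, however, that on Bethe lattices its growth with $\mu$ and $q$ is correct.

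#### Slow diffusion

**Theorem 2.** *Consider the Bethe lattice with $q\ge4$, start from $\eta_0=A$, and suppose that*

$$
\left|\lambda_2-\tfrac12\mu q(q-1)\right|\le\mu/4 .
$$

*(a) There is $c_q>0$, depending only on $q$, such that $\Gamma\le c_q\mu$ implies $\phi(t)\ge1-4\Gamma/\mu\ge\frac12$ for all $t$.*

*(b) If $\Gamma\le\kappa(1-5r)$, then $\phi(t)\ge(1-4r-\Gamma/\kappa)^{1/2}>0$ for all $t$.*

*In either case there are two distinct $\mathcal G_+$-invariant stationary states, related by exchanging the sublattices, for which $|\rho_A-\rho_B|$ obeys the same lower bound.*

*Proof.* We first derive an exact equation for $\phi$. Put $R_x=n_x(q-n_x)$. Let $d_A$ be the probability that a given site of $A$ is vacant and a given second neighbor of it is occupied. Counting ordered pairs of neighbors of $b$ gives $d_A=\mathbb ER_b/[q(q-1)]$. Likewise $d_B=\mathbb ER_a/[q(q-1)]$. From (1),

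$$
\dot\rho_A=-\rho_A-D\phi+\lambda_1\Pr(a\notin\eta_t,\,b\in\eta_t)+\lambda_2d_A-\mu\,\mathbb E[\mathbf 1_{a\in\eta_t}n_a^2],
$$

with a symmetric equation for $\rho_B$.

Substitute $n_x^2=qn_x-R_x$ and subtract the two equations. The terms $\mathbb E[\mathbf 1_{a\in\eta_t}n_a]$ and $\mathbb E[\mathbf 1_{b\in\eta_t}n_b]$ are equal, and cancel. With $\delta=\lambda_2-\frac12\mu q(q-1)$, we obtain

$$
\dot\phi=-\Gamma\phi+\mu\langle\sigma R\rangle+\delta\,(d_A-d_B).\tag{9}
$$

Since $0\le d_A\le1-\rho_A$ and $0\le d_B\le\rho_B$,

$$
|\delta\,(d_A-d_B)|\le\tfrac14\mu\min\{1,\,1-\phi\}.\tag{10}
$$

*Part (a).* Let $S=\{\sigma=-1\}$, and let $W$ consist of $S$ and its first neighbors. Then $v(S)=1-\phi$ and $v(W)\le(q+1)\,v(S)$.

Let $j_x$ be the number of neighbors $y$ with $\sigma_y\ne\sigma_x$. Then $R=j(q-j)$. Also $\sigma j=\frac q2(\sigma-Q\sigma)$, so $\langle\sigma j\rangle=0$. Hence

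$$
\langle\sigma R\rangle=-\langle\sigma j(j-1)\rangle=\sum_{x=a,b}\mathbb E\left[\mathbf 1_{x\in S}\binom{j_x}2-\mathbf 1_{x\in W\setminus S}\binom{j_x}2\right].
$$

We bound the two terms using

$$
\binom j2\ge\binom{q-2}2+(q-2)\,[2-(q-j)]\quad\text{on }S,\qquad \binom j2\le\frac q2\,(j-1)\quad\text{on }W\setminus S .
$$

The first holds for all integers $j$ by convexity, with equality at $j=q-2$ and $j=q-1$. The second holds because $1\le j\le q$ on $W\setminus S$. Counting edges gives

$$
\sum_{x=a,b}\mathbb E[\mathbf 1_{x\in S}(q-j_x)]=2\,l(S),\qquad \sum_{x=a,b}\mathbb E[\mathbf 1_{x\in W\setminus S}\,j_x]\le l(W)-l(S).
$$

Combining these relations,

$$
\langle\sigma R\rangle\ge\binom{q-2}2v(S)-\left(\frac{3q}2-4\right)[l(S)-v(S)]-\frac q2\,[l(W)-v(W)].\tag{11}
$$

Take $\epsilon=1/(2q^2)$ in Lemma 5(i), and put $v_1=v_0/(q+1)$. When $1-\phi\le v_1$, the lemma applies to both $S$ and $W$. For $q\ge4$ we have

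$$
\binom{q-2}2\ge1,\qquad \frac{3q}2-4>0,\qquad \frac{3q}2-4+\frac{q(q+1)}2\le q^2 .
$$

So (11) gives $\langle\sigma R\rangle\ge\frac12(1-\phi)$. By (9) and (10),

$$
\frac d{dt}(1-\phi)\le\Gamma-\frac\mu4(1-\phi)\qquad\text{whenever }1-\phi\le v_1 .
$$

Set $c_q=v_1/8$. Since $\phi(0)=1$, the quantity $1-\phi$ never exceeds $4\Gamma/\mu$, which is at most $v_1/2$.

*Part (b).* We have $\mu R=\kappa\,[1-(Q\sigma)^2]$. Put $m_a=\mathbb E\sigma_a$ and $m_b=\mathbb E\sigma_b$. Then $m_a+m_b=2\phi$, so $m_am_b\le\phi^2$. Expanding around these means and using Lemma 5(ii), we find for $\phi\ge0$ that

$$
\langle\sigma(Q\sigma)^2\rangle=\phi\,m_am_b+2\phi\,\langle\tilde\sigma\,Q\tilde\sigma\rangle+\langle\sigma(Q\tilde\sigma)^2\rangle\le\phi^3+2r\phi+r^2 .
$$

Thus, whenever $\phi\ge r$,

$$
\dot\phi\ge\kappa\phi\left(1-3r-\Gamma/\kappa-\phi^2\right)-\mu/4 .
$$

Let $\phi_0=(1-4r-\Gamma/\kappa)^{1/2}$. The hypothesis gives $r\le\sqrt r\le\phi_0<1$. At $\phi=\phi_0$ we therefore have

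$$
\dot\phi\ge\kappa r^2-\mu/4=\mu(q-1)-\mu/4>0 .
$$

So $\phi$ cannot fall below $\phi_0$.

In both cases, any limit point of the time averages is a $\mathcal G_+$-invariant stationary state obeying the same bound. Its image under a symmetry that exchanges $A$ and $B$ is the second state. ∎

Theorems 1 and 2 together show that, on every Bethe lattice with $q\ge4$,

$$
\max\left\{\frac{c_q\mu}2,\ \frac{\mu q^2}8\,(1-5r)\right\}-\frac{1+\lambda_1}2\ \le\ D_c\ \le\ q(2q-1)\,\mu .\tag{12}
$$

In particular, $0<D_c<\infty$ whenever $\mu>(1+\lambda_1)/c_q$, and $D_c$ is of order $\mu$ as $\mu\to\infty$. This includes $q=4$, the coordination number of the square lattice. As $q\to\infty$ at fixed $\mu$ and $\lambda_1$, the lower bound is asymptotic to the mean-field estimate (3), and the ratio of the two bounds tends to $16$.

## 4. Conclusions

We have proved that diffusion faster than $q(2q-1)\mu$ removes sublattice order from the competitive contact process, in every dimension $d\ge2$ and for all creation rates. In this regime there is at most one periodic stationary state without an atom at the empty lattice, and it varies continuously throughout the active phase. Hopping compensates for the inhibition and makes occupation probabilities increasing and submodular in the initial configuration, which is enough for uniqueness without a dual process. On Bethe lattices with $q\ge4$ we have also proved that order survives slow diffusion when the inhibition is strong, and have determined $D_c$ up to a constant factor for large $\mu$.

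Two findings of [7] still rest on simulations: the positivity of $D_c$ on the square lattice, and the universality classes of the transitions. Lemma 5 relies on the expansion of the tree, so the first of these needs a different idea. It would also be interesting to decide whether the diffusion rates that allow order form an interval, and whether $D_c/(\mu q^2)$ tends to exactly $1/8$ on Bethe lattices of large coordination number.
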